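\documentclass[12pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\kb}{\bar{k}}
\DeclareMathOperator{\divv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sidon sets in generalized jacobians: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Forey, Fres\'an and Kowalski
  on Sidon sets in generalized jacobians, and correct its statement in
  two boundary cases. The proof rests on a degree count and a lemma on
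  abelian groups, both uniform in the genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a subset of an abelian group $A$. By a \emph{non-trivial
  quadruple} in $S$ we mean four elements of $S$ such that
\[
  x_1+x_2=x_3+x_4,\qquad x_1\notin\{x_3,x_4\},
\]
and we call $x_1+x_2$ its \emph{sum}. A set with no non-trivial
quadruple is a \emph{Sidon set}. An element $a\in A$ is a \emph{center
  of symmetry} of $S$ if $S=a-S$. If in addition every non-trivial
quadruple in $S$ has sum $a$, then $S$ is a \emph{symmetric Sidon set
  with center $a$}.

Forey, Fres\'an and Kowalski~\cite[Th.\,1]{ffk} found that curves give
rise to such sets in their generalized jacobians. We will prove their
theorem in the following form.

\begin{theorem}\label{th-main}
  Let $C$ be a smooth projective geometrically connected curve of genus
  $g$ over an arbitrary field $k$, with an effective divisor $\mfm$
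  whose generalized jacobian $J_{\mfm}$ has dimension at least $2$. Put
  $U=C\smallsetminus\mfm$, fix a divisor $\delta$ of degree $1$
  supported on $U$, and let $s\colon U\to J_{\mfm}$ send $x$ to the
  class of $(x)-\delta$. Put $S=s(U(k))$, and consider the conditions:
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $g=1$ and $\deg(\mfm)=2$; we then write $\mfm=(p)+(q)$ over
    $\kb$ and put $i(x)=p+q-x$.
  \item $g\geq 2$, the curve $C$ is hyperelliptic with involution $i$,
    and either $\deg(\mfm)\leq 1$ or $\mfm=(p)+(i(p))$ with
    $p\in C(\kb)$.
  \end{enumerate}
  Then the following statements hold.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item If neither condition is satisfied, then $S$ is a Sidon set. It
    is not a symmetric Sidon set unless $|U(k)|\leq 2$.
  \item If one of them is satisfied and $U(k)$ is not empty then, except
    in case~\textup{(c)}, the set $S$ is a symmetric Sidon set with
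    center $s(x)+s(i(x))$, for any $x\in U(k)$.
  \item If \textup{(2)} is satisfied with $\mfm=(p)$ and $i(p)\neq p$,
    then $s$ extends to $C$, and $S\cup\{s(p)\}$ is a symmetric Sidon
    set with center $a=s(x)+s(i(x))$, for any $x\in C(k)$. However,
    $S\neq a-S$.
  \end{enumerate}
\end{theorem}

Thus, outside case (c), the set $S$ is always a Sidon set or a symmetric
Sidon set, and as soon as $|U(k)|\geq 3$ it is a symmetric Sidon set
exactly when (1) or (2) holds.

\begin{remark}
  The statement in~\cite{ffk} has neither the exception (c) nor the
  proviso on sets with one or two elements in (a). These are the only
  differences. The examples of Section~\ref{sec-boundary} show that the
  theorem is false if either is omitted.
\end{remark}

The proof in~\cite[\S\,6]{ffk} uses the maps $J_{\mfm}\to J_{\mfm'}$ to
reduce to five cases. These are settled by normal forms and explicit
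equations in genus $0$, by the geometry of chords and tangents of a
plane cubic in genus $1$, and by the uniqueness of the hyperelliptic map
in higher genus. Further proofs for particular moduli in genus $1$ are
given in~\cite[\S\,7]{ffk} and in the appendix of~\cite{ffkw}.

The argument below needs none of these tools. A degree count shows that
the curve in $J_{\mfm}$ is symmetric about the sum of any non-trivial
quadruple. In any abelian group, a set with this property has at most
one center of symmetry, unless it is a coset of a subgroup. The curve is
not a coset, since it generates a group of dimension at least $2$. The
genera need to be told apart only at the end, to read off conditions (1)
and (2).

Two ingredients have precedents. Passing from a quadruple to a function
of degree at most $2$ is the starting point for $\mfm=0$, a case treated
by Forey and Kowalski~\cite{fk} and attributed in~\cite{ffk} to Katz.
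The degree of this function is also compared with the modulus in parts
of cases (1), (3) and (5) of~\cite[\S\,6]{ffk}; Lemma~\ref{lm-fibers}
makes this comparison once for all cases. Next, Lemma~\ref{lm-center}
moves a translation from one summand to another. Castle, Dan-Cohen and
Hasson~\cite[Lemma\,2.10]{cdh} use this device, together with the
birationality of $J_{\mfm}$ to a symmetric power of $C$, to show that
the curve has trivial stabilizer in $J_{\mfm}$.

\subsection*{Notation}

We fix an algebraic closure $\kb$ of $k$. In
Sections~\ref{sec-jacobians} and~\ref{sec-proofs}, points, divisors and
functions are taken over $\kb$ unless we say otherwise. A non-constant
function $f$ on $C$ is viewed as a morphism to $\Pp^1$, and its
\emph{fibers} are the effective divisors $f^*(t)$ for $t\in\Pp^1(\kb)$;
they all have degree $\deg(f)$. A curve of genus at least $2$ is
\emph{hyperelliptic} if it has a morphism of degree $2$ to $\Pp^1$
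defined over $k$, and its involution exchanges the two points of each
fiber. (Asking for this morphism only over $\kb$ gives the same theorem;
see Section~\ref{sec-final}.)

\section{Generalized jacobians}\label{sec-jacobians}

We need only the definition and the dimension of $J_{\mfm}$, for which
we refer to Serre~\cite[Ch.\,V]{serre}. Two divisors $D$ and $D'$
supported on $U$ are \emph{$\mfm$-equivalent} if they are equal, or if
there is a non-constant function $f$ such that
\begin{equation}\label{eq-equiv}
  D-D'=f^*(0)-f^*(\infty),\qquad \mfm\leq f^*(1).
\end{equation}
The second condition is the usual congruence $f\equiv 1$ modulo $\mfm$.
The generalized jacobian is a commutative algebraic group over $k$, of
dimension
\begin{equation}\label{eq-dim}
  \dim(J_{\mfm})=g+\max(\deg(\mfm)-1,0),
\end{equation}
and $J_{\mfm}(\kb)$ is the group of $\mfm$-equivalence classes of
divisors of degree $0$ supported on $U$. The map $s$ is a morphism. By
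definition, the differences $s(y)-s(z)$ generate $J_{\mfm}(\kb)$, and
$s(x_1)+s(x_2)=s(x_3)+s(x_4)$ means that $(x_1)+(x_2)$ and $(x_3)+(x_4)$
are $\mfm$-equivalent.

A modulus $\mfm=(p)$ of degree $1$ imposes no condition, since any
function invertible at $p$ can be scaled to take the value $1$ there. In
that case $J_{\mfm}$ is the ordinary jacobian $J_0$, and $s$ is the
restriction to $U$ of the map $C\to J_0$ attached to the zero modulus.

\section{Proofs}\label{sec-proofs}

Until the last paragraph of this section, we assume that
$\deg(\mfm)\neq 1$. We put $X=s(U(\kb))$. Call a function $f$
\emph{admissible} if it has degree $2$ and $\mfm$ is either zero or a
fiber of $f$.

\begin{lemma}\label{lm-fibers}
  The map $s$ is injective on $U(\kb)$. Two distinct effective divisors
  $D$ and $D'$ of degree $2$ on $U$ are $\mfm$-equivalent if and only if
  they are fibers of one admissible function, which can then be chosen
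  with divisor $D-D'$.
\end{lemma}

\begin{proof}
  Let $D\neq D'$ be $\mfm$-equivalent effective divisors of degree
  $d\leq 2$, and let $f$ be as in~\eqref{eq-equiv}. Since
  $\mfm\leq f^*(1)$ and $f^*(0)\leq D$, we have
  \[
    \deg(\mfm)\leq \deg(f)\leq d\leq 2.
  \]
  If $\deg(f)=1$, then $g=0$ and~\eqref{eq-dim} gives
  $\dim(J_{\mfm})=0$, which is excluded. So $\deg(f)=d=2$. In particular
  $d\neq 1$, which proves that $s$ is injective. Comparing degrees, we
  get $D=f^*(0)$ and $D'=f^*(\infty)$, and $\mfm$ is $0$ or $f^*(1)$.

  Conversely, let $D\neq D'$ be fibers, supported on $U$, of an
  admissible function. After composing it with an automorphism of
  $\Pp^1$, we may assume that $D$, $D'$ and $\mfm$ (if non-zero) lie
  over $0$, $\infty$ and $1$. Then~\eqref{eq-equiv} holds.
\end{proof}

For $f$ admissible, define an involution $i_f$ of $C(\kb)$ by
$f^*(f(x))=(x)+(i_f(x))$. It preserves $U(\kb)$, which is a union of
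fibers. By Lemma~\ref{lm-fibers}, the element
\[
  a_f=s(x)+s(i_f(x))
\]
does not depend on $x\in U(\kb)$, so that $X=a_f-X$. By the same lemma,
the sum of any non-trivial quadruple in $X$ is of the form $a_f$. Hence:
\begin{equation}\label{eq-star}
  \text{the sum of any non-trivial quadruple in $X$ is a center of
    symmetry of $X$.}
\end{equation}

\begin{lemma}\label{lm-center}
  Let $X$ be any subset of an abelian group satisfying~\eqref{eq-star}.
  If $X$ has two distinct centers of symmetry, then $x+y-z\in X$ for all
  $x,y,z\in X$.
\end{lemma}

\begin{proof}
  The difference $t\neq 0$ of the two centers satisfies $X+t=X$. For
  $x\neq y$ in $X$, the identity
  \[
    x+(y+t)=(x+t)+y
  \]
  is therefore a non-trivial quadruple in $X$, and~\eqref{eq-star} gives
  $X=x+y+t-X=x+y-X$. Applying this to the pair $(x,x+t)$ gives
  $X=2x+t-X=2x-X$, which covers the case $x=y$.
\end{proof}

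\begin{proof}[Proof of Theorem~\ref{th-main}]
  The set $X=s(U(\kb))$ has at most one center of symmetry. Otherwise,
  by Lemma~\ref{lm-center}, it would be stable under translation by the
  differences of its elements. These generate $J_{\mfm}(\kb)$, so the
  curve $U$ would map onto $J_{\mfm}$, contradicting
  $\dim(J_{\mfm})\geq 2$.

  \emph{Suppose that some admissible function $f$ is defined over $k$.}
  For $x\in U(k)$, the divisor $f^*(f(x))-(x)$ is defined over $k$, so
  $i_f$ preserves $U(k)$ and $S=a_f-S$. By~\eqref{eq-star} and the
  uniqueness of the center of $X$, every non-trivial quadruple in $S$
  has sum $a_f$. If $U(k)$ is not empty, then $a_f\in J_{\mfm}(k)$, and
  $S$ is a symmetric Sidon set with center $a_f$.

  \emph{Suppose that no admissible function is defined over $k$.} By
  Lemma~\ref{lm-fibers}, a non-trivial quadruple in $S$ would give an
  admissible function $f$ whose divisor $E$ is defined over $k$. Since
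  $H^0(C,\mathcal{O}(-E))\otimes_k\kb=\kb f$, a non-zero scalar multiple
  of $f$, still admissible, would be defined over $k$. So $S$ is a Sidon
  set. Moreover, a Sidon set with a center of symmetry $a$ has at most
  two elements, because $y+(a-y)=x+(a-x)$ forces $y\in\{x,a-x\}$.

  To obtain (a) and (b), we check that the first alternative occurs
  exactly under conditions (1) and (2), and that then $i_f=i$. An
  admissible function requires $\deg(\mfm)\leq 2$, so
  by~\eqref{eq-dim} either $g\geq 2$, or $g=1$ and $\deg(\mfm)=2$. For
  $g\geq 2$, condition (2) says by definition that there is an
  admissible function $f$ over $k$, with $i=i_f$. For $g=1$ and
  $\mfm=(p)+(q)$, the Riemann--Roch theorem gives a non-constant
  $f\in k(C)$ with $f^*(\infty)\leq\mfm$. Its degree is not $1$ since
  $g\neq 0$, so it is admissible. Its fibers are linearly equivalent to
  $\mfm$, which means that $i_f(x)=p+q-x$.

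  Finally, let $\mfm=(p)$ have degree $1$, so that $g\geq 2$. Then $S$
  is obtained by deleting $s(p)$ from the set $S_0=s(C(k))$ attached to
  the zero modulus. If $C$ is not hyperelliptic, then $S_0$ is a Sidon
  set, hence so is $S$, and (a) follows as above. If $C$ is
  hyperelliptic, then $S_0$ is a symmetric Sidon set with center
  $a=s(p)+s(i(p))$. So every non-trivial quadruple in $S$ has sum $a$,
  and $S=a-S$ if and only if $i(p)=p$. This gives (b) and (c).
\end{proof}

\section{The two boundary cases}\label{sec-boundary}

(1) Let $k=\Cc$, let $C$ be the curve of genus $2$ with affine equation
$v^2=u^5+1$, and let $\mfm=(p)$ with $p=(0,1)$. The set $S$ contains
infinitely many pairs $\{s(x),s(i(x))\}$, all with the same sum $a$. So
it is not a Sidon set, and it could only be a symmetric Sidon set with
center $a$. But $i(p)=(0,-1)$ lies in $U$, and $a-s(i(p))=s(p)$ is not
in $S$. Hence $S$ is neither a Sidon set nor a symmetric Sidon set, and
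the exception (c) is necessary.

(2) Let $k=\Ff_3$, $C=\Pp^1$, $\mfm=(0)+(1)+(\infty)$ and $\delta=(2)$.
Then $J_{\mfm}$ has dimension $2$ and $S=\{0\}$ is a non-empty symmetric
Sidon set, although $g=0$. In fact any set $\{x,y\}$ with one or two
elements is a symmetric Sidon set, with center $x+y$ if $2x\neq 2y$ and
with center $2x$ otherwise. So the proviso in (a) is sharp. The overlap
of the two notions for such small sets is already noted
in~\cite[Rem.\,2]{ffk}.

\section{Final remarks}\label{sec-final}

(1) The uniqueness of the hyperelliptic involution, which is quoted in
the proof in~\cite{ffk}, is here a by-product. Take $k=\kb$, $g\geq 2$
and $\mfm=0$. Any two functions $f$ and $h$ of degree $2$ are
admissible, and $a_f=a_h$ because $X$ has only one center of symmetry.
Since $s$ is injective, $i_f=i_h$.

(2) Let $g\geq 2$, and suppose that $C$ has a rational point (otherwise
$S$ is empty). If $C$ has a function $f$ of degree $2$ over $\kb$, then
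it has one over $k$, by the following classical argument. The functions
$1,f,\dots,f^{g-1}$ are $g$ independent sections of the line bundle
$\mathcal{O}((g-1)f^*(\infty))$, of degree $2g-2$. By Riemann--Roch,
this bundle is canonical and they form a basis of its sections. Hence
the canonical map, which is defined over $k$, has degree $2$ onto a
smooth curve of genus $0$. That curve has a rational point, so it is
isomorphic to $\Pp^1$ over $k$. Theorem~\ref{th-main} therefore holds
with either meaning of ``hyperelliptic''.

\begin{thebibliography}{9}

\bibitem{cdh}
B.~Castle, I.~Dan-Cohen and A.~Hasson,
\emph{A curve and its abstract generalized Jacobian},
preprint (2026), arXiv:2605.09155.

\bibitem{ffk}
A.~Forey, J.~Fres\'an and E.~Kowalski,
\emph{Sidon sets in algebraic geometry},
Int. Math. Res. Not. IMRN (2024), no.~8, 6400--6421.
Statements and numbering are cited from arXiv:2301.12878.

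\bibitem{ffkw}
A.~Forey, J.~Fres\'an, E.~Kowalski and Y.~Wigderson,
\emph{Jacobian graphs},
preprint (2026), arXiv:2603.13198.

\bibitem{fk}
A.~Forey and E.~Kowalski,
\emph{Algebraic curves in their Jacobian are Sidon sets},
preprint (2021), arXiv:2103.04917.

\bibitem{serre}
J.-P.~Serre,
\emph{Algebraic groups and class fields},
Graduate Texts in Mathematics 117, Springer, 1988.

\end{thebibliography}

\end{document}
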